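# Magnetothermopower and Magnetoresistivity of Mixed-Valence Hopping Conductors: Exact Relations and Application to $RuSr_2Gd_{1-x}La_xCu_2O_8$

Claude

*Autonomous unpublished manuscript*

We derive the field dependence of the dc thermopower for carriers hopping between ions of spin $s$ and $s+1/2$ in a uniform effective field. For fast spin relaxation the result is exact for any disorder, Coulomb interaction and carrier density, and it differs from the Heikes formula when both ions are magnetic. We prove that the thermopower change is bounded above and below by multiples of the magnetoresistance. For $Ru^{4+}/Ru^{5+}$ the optimal upper coefficient is $(21/20)k_B/e$. A magnetoresistance below 4% then allows a spin-entropy decrease of at most 3.8 μV/K, too little to explain the magnetothermopower reported for $RuSr_2Gd_{1-x}La_xCu_2O_8$.

---

$RuSr_2GdCu_2O_8$ (Ru-1212) contains superconducting $CuO_2$ layers and $RuO_2$ layers that order magnetically near 133 K.<sup>1</sup> The Ru ions have mixed valence,<sup>2</sup> and Hall and thermoelectric power (TEP) data indicate that their carriers are localized or nearly so above the ordering temperature $T_m$.<sup>3</sup> Liu *et al.*<sup>4</sup> reported that 5 T strongly lowers the TEP of $RuSr_2Gd_{1-x}La_xCu_2O_8$. The ratio $[S(0)-S(5\,T)]/S(5\,T)$ was 28% at 190 K for x = 0 and 117% at 240 K for x = 0.1, while the magnetoresistance (MR) stayed below 4%. They attributed the decrease, qualitatively, to a loss of spin entropy in the $RuO_2$ layers.

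Similar arguments are used for many oxides. The generalized Heikes formula equates the spin part of the TEP to the entropy difference between two valence states.<sup>5,6</sup> For spins 0 and 1/2 it describes the field dependence in sodium cobaltate,<sup>7</sup> and Mukerjee<sup>8</sup> included the transported Zeeman heat in a Kubo calculation for Hubbard models in the atomic limit. Equilibrium entropy also underlies the small-polaron theory of Liu and Emin,<sup>9</sup> the Kelvin formula,<sup>10</sup> and later analyses of ruthenates.<sup>11,12</sup> The double-exchange TEP has been computed for dilute carriers in a field,<sup>13</sup> and a recent zero-field calculation with quantum spins finds that the Kelvin formula misses part of the TEP.<sup>14</sup> In manganites the magnetothermopower is observed to correlate with the MR.<sup>15</sup>

When both valence states carry spin, Hund's rule makes the hopping rate depend on the same spin alignment that removes the entropy. The MR should therefore limit the magnetothermopower. In this paper we calculate both from one transport equation and prove such limits, which to our knowledge are new. They require no knowledge of the exchange field or of the fraction of the current carried by the magnetic layers. We then apply them to the published data of Ref. 4.

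The model consists of ions in a periodically repeated sample. An empty ion has spin $s$ and multiplicity $n=2s+1$. An ion holding a carrier of charge $q$ has spin $s+1/2$. For $Ru^{4+}$ and high-spin $Ru^{5+}$, $n=3$ and $q=+e$. We assume the following.

1. The carrier number is fixed. The energy of a charge configuration is arbitrary, and may include disorder, Coulomb repulsion and orbital labels, but does not depend on spin or field.
2. Every spin feels the same effective field $B_{\rm eff}$, the sum of the applied and molecular fields. A projection $m$ has Boltzmann weight $e^{2ym}$, where $y=\mu_BB_{\rm eff}/k_BT\ge0$.
3. Hops are incoherent and may have any range. Each rate is a field-independent factor obeying detailed balance, times the squared matrix element of a rotationally invariant spin operator $V$. The same $V$ applies to all hops.
4. The spins return to equilibrium between hops.

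For phonon-assisted transfer of one electron, the golden rule gives assumption 3, because a hop conserves the Zeeman energy and the Wigner–Eckart theorem fixes $V$.

With a prime denoting $d/dy$, define

$$Z_N=\frac{\sinh Ny}{\sinh y},\qquad \varphi_N=\frac{Z_N'}{(N^2-1)Z_N},\qquad \lambda=\ln\frac{nZ_{n+1}}{(n+1)Z_n},\qquad \kappa=\frac{2n+1}{3}. \tag{1}$$

For $N\ge2$, $\varphi_N\simeq y/3$ at small $y$, and $(Z_N\sinh y)''=N^2Z_N\sinh y$ gives

$$\varphi_N'=1-(N^2-1)\varphi_N^2-2\varphi_N\coth y. \tag{2}$$

If $\tilde N>N$, the difference $\varphi_N-\varphi_{\tilde N}$ vanishes at $y=0$ and obeys a linear equation with positive damping and the positive source $(\tilde N^2-N^2)\varphi_{\tilde N}^2$. Hence $\varphi_N$ decreases strictly with $N$ for $y>0$.

Firstly, *the dc conductivity and TEP of the model are*

$$\sigma(y)=G\,\sigma(0),\qquad S(y)=S(0)-\frac{k_B}{q}D,\qquad D=yp-\lambda, \tag{3}$$

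$$G\propto\frac{\sum_Nk_NZ_N}{Z_nZ_{n+1}},\qquad p=(2n+1)\frac{\sum_Nk_NZ_N\varphi_N}{\sum_Nk_NZ_N}, \tag{4}$$

*with $G(0)=1$.* Here $N=2J+1=2,4,\dots,2n$ labels the total spin $J$ of the two ions in a hop, and $k_N$ is the value of $V^\dagger V$ in that multiplet.

To prove this, we average a hopping rate over the thermal spin states. Every rate is multiplied by the same factor $G$. The stationary charge distribution in an electric field is therefore independent of $y$, and every current is multiplied by $G$. In particular, the nonmagnetic energy transported per carrier is unchanged.

Next consider the spin of the donor ion in the pair state $|J,J_z\rangle$. By the projection theorem, its mean $z$ component is

$$\frac{J_z}{2}\left[1\pm\frac{s+3/4}{J(J+1)}\right],$$

with the upper sign before the hop and the lower sign after it. Averaging the difference with weight $k_Ne^{2yJ_z}$ gives $p/2$. Each hop thus carries a mean Zeeman energy $-ypk_BT$ in its own direction.

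Adding a carrier multiplies the spin partition function by $Z_{n+1}/Z_n$, so the field shifts the chemical potential by $-\lambda k_BT$. The Peltier heat per carrier is the transported energy minus the chemical potential, and it changes by $-Dk_BT$. By Onsager reciprocity this heat equals $qTS$, which proves Eqs. (3) and (4).

The Heikes formula corresponds to $D_H=y\lambda'-\lambda$. It is recovered when $k_N$ is constant, because a hop then interchanges two unbiased thermal spins and $p=\lambda'$. One-electron transfer instead has the Anderson–Hasegawa weights<sup>16</sup> $k_N\propto N^2$. These favor the smaller values of $\varphi_N$, so $p<\lambda'$. *For every $s\ge1/2$ and $y>0$, the Heikes formula therefore overestimates the field-induced change.*

We take one-electron transfer from here on unless stated otherwise. The squared Clebsch–Gordan coefficient for adding spin $\pm1/2$ to $|s,m\rangle$ is proportional to $s+1\pm m=s+\tfrac12\pm\tilde m$, where $\tilde m=m\pm\tfrac12$. Its thermal averages on the acceptor and donor are proportional to $1\pm Q$ and $1\pm P$, where

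$$Q=\frac{\langle m\rangle}{s+1},\qquad P=\frac{\langle\tilde m\rangle}{s+1/2}.$$

The two thermal sums differ only by $e^{\pm y}$, so $e^\lambda(1\pm P)=e^{\pm y}(1\pm Q)$. We may therefore write $P=\tanh\frac{z+y}2$ and $Q=\tanh\frac{z-y}2$, which defines $z(y)$. The two spin channels have weights $(1\pm P)(1\pm Q)/2$, and thus

$$G=1+PQ,\qquad p=\tanh z,\qquad D=y\tanh z-\ln\frac{\cosh[(z+y)/2]}{\cosh[(z-y)/2]}. \tag{5}$$

The factor $G$ is the familiar double-exchange enhancement.<sup>16</sup> For $s=0$ we have $z=y$, and Eq. (5) gives the formula of Ref. 7 with no MR. For general $s$, $z-y\to\ln n$ at high field. The remaining spin TEP then decays as $(2y/n^2)e^{-2y}$ in units of $k_B/q$, whereas the Heikes formula predicts $2ny\,e^{-2ny}$.

Equation (5) also holds for any spin-relaxation rate if correlations between ions are neglected, as in the Miller–Abrahams equations.<sup>17</sup> Take thermal spin populations and site occupations $f_i$. The net flow through any spin transition of ion $i$ is a common factor times $\sum_j[W_{ij}f_i(1-f_j)-W_{ji}f_j(1-f_i)]$, where $W_{ij}$ are the spin-independent rate factors. This sum vanishes by charge conservation, so the thermal populations are stationary even without relaxation.

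Secondly, the magnetothermopower is tied to the MR. *Let $\delta=1-1/G$ be the fractional decrease of the resistivity. For every $s\ge1/2$ and $y>0$,*

$$\frac{2s+1}{2s(s+1)}\,\delta\;<\;D\;<\;\frac{3(4s+3)}{4s(2s+3)}\,\delta. \tag{6}$$

*The upper coefficient is optimal and is approached as $y\to0$.* For Ru this reads $\tfrac34\delta<D<\tfrac{21}{20}\delta$, or about 0.65 to 0.90 μV/K for each percent of resistivity change.

For the proof, set

$$r=\frac{\sinh z}{\sinh y},\qquad a=\frac{\tanh(y/2)}{\tanh(z/2)},\qquad h=r-a.$$

Since $z>y$, we have $a<1<r$ and $ra=(1+\cosh z)/(1+\cosh y)>1$. Inserting $Q=(n-1)\varphi_n$ in Eq. (2) gives $Q'/(1-Q^2)=n-r$, that is,

$$z'=3\kappa-2r. \tag{7}$$

Because $Q$ increases strictly with $y$, it follows that $r<n$. As $y\to0$, $r\to\kappa$ and $a\to1/\kappa$.

Equation (5) gives $\delta=(\cosh z-\cosh y)/(2\cosh z)$. Differentiating $D$ with respect to $y$ at fixed $z$ and integrating back gives

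$$\frac D\delta=\frac{2\sinh z}{\cosh z-\cosh y}\int_0^y\frac{\cosh v\,dv}{\cosh z+\cosh v}.$$

Replacing $\cosh v$ in the denominator by $\cosh y$ or by 1, we obtain

$$\frac{2}{r-1/r}<\frac D\delta<\frac2h. \tag{8}$$

The left inequality and $r<n$ give the lower bound in Eq. (6). Both sides of Eq. (8) tend to $2/(\kappa-1/\kappa)$ as $y\to0$, and this equals the upper coefficient in Eq. (6).

For $s\ge1$, where $\kappa>2$, we show that $h>\kappa-1/\kappa$ for all $y>0$. Differentiation and the expression for $ra$ give

$$h'\sinh y=\left(z'-\frac1a\right)\left(\cosh z+\frac ar\right)+(ra-1)\left(\frac1a-\frac1r\right). \tag{9}$$

The last term is positive. Suppose that $h\le\kappa-1/\kappa$ at some $y_*>0$. Since $r>1/a$, we then have $1/a-a<\kappa-1/\kappa$, so $1/\kappa<a<1$. On this interval the convex function $2a+1/a$ is at most $\max(\kappa+2/\kappa,\,3)=\kappa+2/\kappa$. Equation (7) now gives

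$$z'-1/a=3\kappa-2h-(2a+1/a)\ge0,$$

so $h'(y_*)>0$. Because $h(0)=\kappa-1/\kappa$, the function $h$ must have an interior minimum on $[0,y_*]$ below that value. The same argument gives $h'>0$ at this minimum, which is a contradiction.

For $s=1/2$, put $t=\tanh y$ and $u=t^2$. Then $Q=t/3$, $P=4t/(3+u)$ and $\delta=4u/(9+7u)$, and

$$(9+7u)D=F-(9+7u)\ln(1+u/3),\qquad F=yt(15+u)-(9+7u)\ln\cosh y.$$

The series of $F$ begins $\tfrac{21}2u+\tfrac14u^2$. For $j\ge3$ the coefficient of $u^j$ is

$$\frac{15}{2j-1}+\frac1{2j-3}-\frac9{2j}-\frac7{2j-2}>\frac1{2j-1}\left(\frac9{2j}-\frac6{2j-2}\right)\ge0.$$

All coefficients are thus positive, and their sum is $F(u\to1)=16\ln2<11.1$. Hence $F\le10.5u+0.6u^2$. Also $\ln(1+u/3)\ge u/3-u^2/18$, so the subtracted term is at least $3u+\tfrac{13}9u^2$. Therefore $(9+7u)D<7.5u$, or $D<\tfrac{15}8\delta$. This completes the proof of Eq. (6).

Thirdly, the upper bound for Ru survives when a molecular field has already polarized the moments before the external field is applied. *For $s=1$ and any $0\le y_0<y_1$,*

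$$D(y_1)-D(y_0)<\frac{21}{20}\ln\frac{G(y_1)}{G(y_0)}+0.002. \tag{10}$$

In this case $Q=2t/(3+u)$ and $P=t(5+u)/[3(1+u)]$. Define

$$L=9+22u+5u^2,\qquad M=(1+u)(3+u),\qquad K=189-84u+38u^2-4u^3+5u^4.$$

Then $G=L/3M$, $p=t(21+14u+u^2)/L$ and $e^\lambda=3(1+u)\cosh y/(3+u)$. Differentiating,

$$\frac{dD}{dt}=\frac{yK}{L^2}-\frac{4tu(7-2u-u^2)}{LM},\qquad \frac{d\ln G}{dt}=\frac{4t(15+6u-u^2)}{LM}>0.$$

The inequality $dD/d\ln G\le21/20$ is therefore equivalent to

$$\frac yt\,\frac{KM}{L}\le63+53.2u-12.2u^2-4u^3. \tag{11}$$

The function $y/t=\sum_{j\ge0}u^j/(2j+1)$ is convex in $u$. It is at most $1+2u$ at $y=0$ and at $y=2.9$, and hence between them. We also have

$$L-3(1+2u)(3+u)=u(1-u)\ge0,\qquad 189-45u-K=u(1-u)(39+u+5u^2)\ge0.$$

The left side of Eq. (11) is thus at most $(1+u)(63-15u)=63+48u-15u^2$, which proves Eq. (11) for $y\le2.9$.

For $y\ge2.9$ we use

$$\ln\tfrac43-D=\ln\frac{1-e^{-8y}}{1-e^{-6y}}+y(1-\tanh z).$$

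Both terms are positive, and the first is below $10^{-7}$. Here $Q>0.498$, so the second is below $2ye^{-2y}[(1-Q)/(1+Q)]^2<0.00199$. Thus $D$ varies by less than 0.002 over this whole range, and Eq. (10) follows.

We now turn to Ru-1212. As in Ref. 4, the layers conduct in parallel and the $CuO_2$ layers are taken to be independent of field. From here on, the arguments $0$ and $B$ refer to the applied field, which raises $y$ from $y_0$ to $y_1$. Let $w\le1$ be the zero-field fraction of the conductivity due to the $RuO_2$ layers. The MR ratio of Ref. 4 is

$$R=\frac{\rho(0)-\rho(B)}{\rho(B)}=w\left[\frac{G(y_1)}{G(y_0)}-1\right].$$

Weighting the partial TEPs by their conductivities gives the identity

$$S(0)-S(B)=w\,[S_{Ru}(0)-S_{Ru}(B)]+R\,[S(B)-S_{Ru}(B)]. \tag{12}$$

The first term is the spin-entropy effect proposed in Ref. 4. The second arises from redistribution of current between the layers. Equation (10), $\ln X\le X-1$ and $R<0.04$ give

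$$w\,[S_{Ru}(0)-S_{Ru}(B)]<\frac{k_B}e\left(\frac{21}{20}R+0.002\right)<3.8\ \mu{\rm V/K}. \tag{13}$$

This bound is independent of $w$, the $Ru^{5+}$ fraction, the disorder and the molecular field. It remains valid if part of the negative MR comes from the $CuO_2$ layers.

If $S_{Ru}(B)\ge0$, the second term of Eq. (12) is below $0.04\,S(B)$. The reported ratios of 28% and 117% would then require $S(0)<21$ μV/K for x = 0 and $S(0)<7.3$ μV/K for x = 0.1. Published room-temperature values for Ru-1212 are 60–75 μV/K.<sup>1,18</sup> Taking 60 μV/K as a representative scale, the reported decreases are about 13 and 32 μV/K. Current redistribution could supply them only if $S_{Ru}(B)$ were below −180 and −680 μV/K, and spin entropy would then be a minor part of the effect. Low-spin $Ru^{5+}$ does not help: it corresponds to $s=1/2$ and $q=-e$, for which Eq. (6) makes the paramagnetic $S_{Ru}$ increase with field.

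Grain-boundary resistance could hide a larger intrinsic MR, so we add a bound that uses no resistivity data and holds for arbitrary $k_N$. Since $\varphi_N\le\varphi_2=\tfrac13\tanh y$, Eq. (4) gives $p\le\kappa y$. Also $\lambda=\int_{ny}^{(n+1)y}(\coth v-1/v)\,dv$, and the integrand is at least $v/3-v^3/45$. Hence

$$D\le\frac{2n+1}6\,y^2+\frac{(n+1)^4-n^4}{180}\,y^4. \tag{14}$$

The magnetization never exceeds its linear extrapolation, so a molecular field with Weiss temperature $\theta$ gives $y\le\mu_BB/[k_B(T-\theta)]$ for $T>\theta\ge0$. The susceptibility of Ru-1212 is described by $\theta\approx T_m$,<sup>1</sup> and we assume the same for x = 0.1. At 5 T we obtain:

| Sample | $T$ | $\theta$ | Largest $y$ | Largest decrease of $S_{Ru}$ | Reported decrease if $S(0)=60$ μV/K |
|---|---|---|---|---|---|
| x = 0 | 190 K | 132 K | 0.058 | 0.34 μV/K | 13 μV/K |
| x = 0.1 | 240 K | 155 K | 0.040 | 0.16 μV/K | 32 μV/K |

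The shortfall is a factor of about 40 and 200, even if the $RuO_2$ layers carry all the current. The $(k_B/q)\ln2$ term invoked in Ref. 4 is the case $n=1$, for which Eq. (14) is smaller still.

These conclusions hold within assumptions 1–4. The model omits spin-orbit coupling, exchange fields that vary over the length of a hop (including the low-field antiferromagnetic state), field-induced charge transfer between layers, and coherent band transport. It does not identify the origin of the reported signal. It does give a direct test for new measurements. For a paramagnetic layer with one-electron hopping, the first term of Eq. (12) tends at weak field to $(21/20)(k_B/e)R$, with no adjustable parameter.

In summary, we have obtained the exact field dependence of the dc TEP in a mixed-valence hopping model with arbitrary disorder and Coulomb interactions. When both ions are magnetic, the Heikes formula overestimates the change, and a loss of spin entropy must be accompanied by a proportionate negative MR. In Ru-1212 the reported MR limits the spin-entropy decrease to 3.8 μV/K, and the Curie–Weiss susceptibility limits it to a few tenths of a μV/K. Within this model, the spin entropy of the $RuO_2$ carriers cannot account for the reported magnetothermopower.
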